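\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ET}{E_{\T}}
\newcommand{\AL}{\widetilde{\Lambda}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\res}{\upharpoonright}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Suppose that $E$ is a projectively separable countable Borel equivalence relation containing the orbits of an ergodic probability-measure-preserving free action of a non-abelian free group. Conley and Miller found an increasing sequence of such actions within $E$, indexed by the reals, whose orbit relations are pairwise incomparable under measure reducibility. Under the same hypotheses, we obtain an increasing family indexed by all subsets of $\N$ and determine every countable-to-one homomorphism between its members. The family lies in an interval of subrelations of $E$ in which every chain of relations of finite cost is an antichain. For the action of $\SL_2(\Z)$ on $\T^2$ no interval is needed: every strictly increasing family of ergodic free actions of a finitely generated non-abelian free group is an antichain.
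\end{abstract}

\title{Nested actions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $E$ and $F$ be countable Borel equivalence relations on Polish spaces $X$ and $Y$. A map $\phi\colon X\to Y$ is a \emph{homomorphism} from $E$ to $F$ if $x\mathrel Ey$ implies $\phi(x)\mathrel F\phi(y)$. A homomorphism is a \emph{reduction} if the converse also holds, and a \emph{weak reduction} if it is countable-to-one. Every reduction is a weak reduction.

In this paper $X$ carries an $E$-invariant Borel probability measure $\mu$. All sets, maps, and actions are Borel, and a homomorphism need only be defined on a conull set. So $E$ is \emph{$\mu$-reducible} to $F$ exactly when there is a reduction in this sense. The image of a homomorphism may be null. Two homomorphisms to $F$ are \emph{equivalent} if their values are $F$-related almost everywhere. When $X=Y$, a homomorphism $\phi$ to $F$ is \emph{inner} if $\phi(x)\mathrel Fx$ almost everywhere.

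We call $E$ \emph{ergodic} if its invariant sets are null or conull. In that case, a homomorphism or (weak) reduction given on a positive set extends to one on a conull set, and homomorphisms whose values are related on a positive set are equivalent.

An increasing union of a sequence of Borel equivalence relations with finite classes is called \emph{hyperfinite}. A relation is \emph{$\mu$-hyperfinite} if some conull restriction is hyperfinite, and \emph{$\mu$-nowhere hyperfinite} if no positive restriction is. The \emph{cost} $C_\mu(E)$ is the infimum of half the average degree over all graphs generating $E$. An acyclic such graph is a \emph{treeing}. Following \cite{CM1}, we call $F$ \emph{projectively separable} if, for every probability measure $\nu$ and every $\nu$-nowhere hyperfinite countable Borel equivalence relation, the partial weak reductions of that relation to $F$ are separable under the pseudo-metric $\nu(\{\phi\ne\psi\})$. The basic example, also from \cite{CM1}, is the orbit relation $\ET$ of $\SL_2(\Z)$ on $\T^2$.

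Gaboriau--Popa \cite{GP} constructed continuum-many orbit inequivalent actions of each non-abelian free group, and Hjorth \cite{Hj} obtained incomparability under reducibility. Conley--Miller \cite{CM2} proved that every projectively separable relation containing one ergodic free action of such a group contains an increasing Borel sequence $(E_r)_{r\in\R}$ of pairwise incomparable ones. Their argument starts from a chain, shows that only countably many members reduce to any given one, and passes to a subchain. It does not describe the homomorphisms, or decide whether a given pair is comparable. Our first result does both, with the same hypotheses.

\begin{introtheorem}\label{main}
Suppose that $E$ is a projectively separable countable Borel equivalence relation on a Polish space $X$, $\mu$ is an $E$-invariant Borel probability measure, and some ergodic subrelation of $E$ is generated by a free Borel action of a countable non-abelian free group on $X$. Then for every $\epsilon>0$, there are ergodic treeable relations $S\subseteq F\subseteq E$, with $C_\mu(S)<1+\epsilon$ and $C_\mu(F)=\infty$, such that:
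\begin{enumerate}
\item Every weak reduction of $S$ to $F$ is inner.
\item If $S\subseteq Q\subseteq R\subseteq F$ and $C_\mu(R)<\infty$, then $Q$ and $R$ either agree on a conull set or are incomparable under $\mu$-reducibility.
\item For every countable non-abelian free group $\Gamma$, there is a Borel family $(\cdot_A)_{A\subseteq\N}$ of free actions of $\Gamma$ on $X$, generating relations $S\subseteq E_A\subseteq F$ which increase with $A$, such that every weak reduction of $E_A$ to $E_B$ is inner. There is such a weak reduction if and only if $A\subseteq B$, and a reduction if and only if $A=B$.
\end{enumerate}
\end{introtheorem}

Identifying $\N$ with the rationals and restricting (3) to Dedekind cuts recovers the main theorem of \cite{CM2}. Restricting it to an antichain of sets gives continuum-many actions which are incomparable even under weak reducibility. Each $E_A$ has trivial outer automorphism group and trivial fundamental group. Actions of free groups with these last properties are due to Popa--Vaes \cite{PV} and Gaboriau \cite{Ga2}. We borrow their idea of destroying countably many symmetries with free generators, but here we must stay inside $E$ and handle maps that are neither invertible nor non-singular.

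One would like (2) to hold without passing to an interval. For the motivating example, equipped with Lebesgue measure, we prove the following.

\begin{introtheorem}\label{nested}
Suppose that $Q\subseteq R\subseteq\ET$ are ergodic and $1<C_\mu(Q)\le C_\mu(R)<\infty$. Then $Q$ and $R$ either agree on a conull set or are incomparable under $\mu$-reducibility.
\end{introtheorem}

So for $2\le n<\infty$, \emph{every} strictly increasing family of ergodic free actions of the free group of rank $n$ within $\ET$ is an antichain. None of the three inequalities can be omitted (see Remark \ref{sharp}). The proof uses a description of all homomorphisms between subrelations of $\ET$. We identify $\T^2$ with $[0,1)^2$.

\begin{introtheorem}\label{affine}
Suppose that $B\subseteq\T^2$, $S\subseteq\ET\res B$ is $\mu$-nowhere hyperfinite, and $\phi$ is a homomorphism from $S$ to $\ET$. Then almost all of $B$ is covered by countably many sets on each of which $\phi$ agrees with an affine map of $\R^2$.
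\end{introtheorem}

In particular, two ergodic subrelations of $\ET$ which are not $\mu$-hyperfinite are comparable exactly when an invertible affine map identifies their restrictions to positive sets. Rigidity theorems of this kind were proved by Furman \cite{Fu} for lattices of higher rank and by Ioana \cite{Io2} for profinite actions with spectral gap. What matters for our application is that $S$ is an arbitrary measurable subrelation. Such relations were previously studied by Ozawa \cite{Oz} and Ioana \cite{Io1}.

We use the Lusin--Novikov uniformization theorem without comment, along with the following facts from \cite{DJK,JKL,KM}. Hyperfiniteness pulls back through weak reductions and passes to finite-index extensions, hyperfinite relations are generated by single automorphisms, and $\mu$-hyperfiniteness is preserved by increasing unions. We also use two theorems of Gaboriau \cite{Ga1}: treeings attain the cost, and if $R$ is ergodic, then $C_{\mu\res A}(R\res A)-\mu(A)$ is the same for all positive sets $A$. We call the latter the \emph{restriction formula}.

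In \S\ref{cores}, we associate subtrees with weak reductions to treeable relations. In \S\ref{intervals}, we construct $S$ and $F$. In \S\ref{equicontinuity} and \S\ref{walks}, we develop the tools needed for the torus, and in \S\ref{affinemaps} we prove Theorem \ref{affine}. In \S\ref{antichains}, we deduce Theorems \ref{main} and \ref{nested}.

\section{Cores}\label{cores}

Let $G$ be a locally countable acyclic graph on a standard Borel space, let $E_G$ be the relation it generates, and let $\phi$ be a weak reduction of a $\mu$-preserving relation $S$ to $E_G$.

Any map which is pointwise $E_G$-related to $\phi$ is again a weak reduction, and is finite-to-one on almost every $S$-class. Indeed, its fibers cut $S$ into a smooth subrelation, and a smooth relation preserving a probability measure has finite classes almost everywhere. Note also that
\[
Z_\phi=\{([x]_S,v)\mid v\mathrel{E_G}\phi(x)\}
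\]
is standard Borel, being a quotient by a smooth relation.

Deleting an edge splits its component into two \emph{half-trees}. A half-tree is \emph{heavy} for $\phi$ at $x$ if it contains $\phi(y)$ for infinitely many $y\in[x]_S$, and \emph{light} otherwise. Let $\core_\phi(x)$ be the graph formed by the edges both of whose half-trees are heavy. A \emph{branch point} is a vertex of degree at least three. The following is in the spirit of \cite{Ad}.

\begin{proposition}\label{core}
Suppose that $S$ is ergodic and not $\mu$-hyperfinite, and $\phi$ and $\psi$ are equivalent weak reductions of $S$ to $E_G$. Then for almost all $x$, the graph $\core_\phi(x)$ equals $\core_\psi(x)$ and is a tree with a branch point.
\end{proposition}

\begin{proof}
Let $\pi(y)$ be the point nearest to $\phi(y)$ in the convex hull of $\psi([y]_S)$. A half-tree $H$ which is light for $\psi$ at $x$ meets this hull in a finite set. So $\pi$ takes finitely many values on $[x]_S\cap\phi^{-1}(H)$. As $\pi$ is finite-to-one on $[x]_S$, the half-tree is light for $\phi$. By symmetry, the cores agree.

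By ergodicity, each alternative considered below holds on a null or conull set. Suppose that the core is empty. Two light half-trees cannot cover the component of $\phi(x)$, so they are nested or disjoint. At most one vertex lies in no light half-tree, since an edge separating two such vertices would be in the core. If there were exactly one, it would define a weak reduction constant on $S$-classes, which is impossible. So lying in a common light half-tree is an equivalence relation on the component.

Adjacent vertices are equivalent, as otherwise both sides of the edge between them would be light. Hence all vertices are equivalent. Relate distinct $y,z\in[x]_S$ by $S_n$ if some half-tree $H$ with $|[x]_S\cap\phi^{-1}(H)|\le n$ contains $\phi(y)$ and $\phi(z)$. This defines increasing finite equivalence relations with union $S$, a contradiction.

The core is connected, because it contains all edges lying between two of its edges. It has no leaves, because nearest-point projection to the core would send a heavy half-tree to a leaf. If it had no branch points, then $S$ would reduce to the relation generated by a two-regular acyclic graph on a subset of $Z_\phi$, and such relations are hyperfinite.
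\end{proof}

We next show that finite cost prevents a relation from being conjugated properly into itself.

\begin{proposition}\label{cohopf}
Suppose that $F$ is a treeable relation preserving $\mu$, $Q\subseteq R\subseteq F$ are ergodic, $R$ has finite cost and is not $\mu$-hyperfinite, and $\phi$ is a homomorphism from $R$ to $Q$ with $\phi(x)\mathrel Fx$ almost everywhere. Then $Q$ and $R$ agree on a conull set.
\end{proposition}

\begin{proof}
Fix a treeing of $F$, and write $\core(x)$ and $Z$ for the objects associated with the identity map, viewed as a weak reduction of $R$ to $F$. Equip $Z$ with the $\sigma$-finite measure
\[
\lambda(A)=\int|\{D\mid(D,v)\in A\}|\,d\mu(v).
\]
It is invariant under the relation $R'$ of having the same first coordinate. The set of pairs $([v]_R,v)$ meets every $R'$-class and carries a copy of $(R,\mu)$.

Let $A$ be a set of finite positive measure consisting of pairs $([x]_R,v)$ for which $v$ is a branch point of $\core(x)$. Applying Proposition \ref{core} to a map $\psi$ with $([x]_R,\psi(x))\in A$ shows that there are points of $A$ on both sides of every core edge. For each core vertex outside $A$, contract one edge leading closer to $A$. The result is a treeing of $R'\res A$ with all degrees at least three. The restriction formula gives
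\[
\lambda(A)/2\le C_{\lambda\res A}(R'\res A)-\lambda(A)=C_\mu(R)-1.
\]
So the set of all such pairs has finite measure, and almost every $v$ is a branch point of the cores of only finitely many $R$-classes.

Each iterate $\phi^k$ maps $[x]_R$ finite-to-one into $[\phi^k(x)]_R$. Proposition \ref{core} therefore yields $\core(x)=\core_{\phi^k}(x)\subseteq\core(\phi^k(x))$. Considering a branch point of $\core(x)$, we obtain $k<l$ with $\phi^k(x)\mathrel R\phi^l(x)$. Hence, for some $m\ge1$, the $R$-invariant set $\{y\mid\phi^m(y)\mathrel Ry\}$ is positive, and so conull. On this set,
\[
\phi^m(x)\mathrel R\phi^m(y)\implies x\mathrel Ry\implies\phi^m(x)\mathrel Q\phi^m(y).
\]
Thus $Q$ and $R$ agree on a positive set, and therefore on its $Q$-saturation.
\end{proof}

\section{Rigid intervals}\label{intervals}

We begin with a way of meeting countably many requirements at once.

\begin{proposition}\label{baire}
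Suppose that $\mu$ is non-atomic and $\Sigma$ is standard Borel. For each $n\in\N$, suppose that $Y_n\subseteq X$ is positive, $f_{n,1},\dots,f_{n,k_n}\colon Y_n\to\Sigma$ are countable-to-one and pointwise distinct, and $u_{n,1},\dots,u_{n,k_n}\in\{0,1\}$. Then there exists $d\colon\Sigma\to\{0,1\}$ for which all of the sets $\{x\in Y_n\mid\forall l\ d(f_{n,l}(x))=u_{n,l}\}$ are positive.
\end{proposition}

\begin{proof}
The push-forwards of $\mu$ through the maps $f_{n,l}$ are non-atomic, so they are absolutely continuous with respect to a single non-atomic probability measure $\nu$. Regard $d$ as an element of the measure algebra of $\nu$. The $n$th requirement is open by absolute continuity. It is also dense: there are disjoint sets $U_l$ of arbitrarily small $\nu$-measure for which $\bigcap_lf_{n,l}^{-1}(U_l)$ is positive, and we can redefine $d$ on these sets. The Baire category theorem completes the proof.
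\end{proof}

For the rest of this section, assume the hypotheses of Theorem \ref{main}. By \cite[Proposition 1.4]{CM2}, there is a free action on $X$ of the free group with generators $T,\delta_0,\delta_1,\dots$ whose orbit relation is contained in $E$ and in which $T$ is ergodic.

Partition $X$ into positive sets $X_*,X_0,X_1,\dots$ with $\mu(X_*)<\epsilon$. By recurrence, after moving an $E$-invariant null set into $X_*$, every $\delta_i$-orbit meets every piece in an empty or infinite set. A Borel equivalence relation with countably infinite classes has a subrelation with classes of size four \cite[Proposition 7.4]{KM}. So the Klein four-group $K_i=\langle p_i,q_i\rangle$ acts freely on $X$, preserving the pieces and the $\delta_i$-orbits. We obtain a free action of
\[
\Delta=\langle T\rangle*K_0*K_1*\cdots
\]
whose orbit relation $E_\Delta$ is contained in $E$.

A \emph{switch of type $i$} is a $K_i$-orbit. Let $\Sigma$ be the space of all switches, and let $G$ be the acyclic graph on $X\sqcup\Sigma$ joining each $x$ to $Tx$ and to the switches containing it. A \emph{setting} is a map $d\colon\Sigma\to\{0,1\}$. It determines involutions $j_i$, where $j_i(x)=p_ix$ if $d(K_ix)=0$, and $j_i(x)=q_ix$ otherwise. Together with $T$, these generate a free action of $\Z*\Z/2*\Z/2*\cdots$. Using angle brackets for generated equivalence relations, set
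\begin{align*}
F&=\langle T,j_0,j_1,\dots\rangle, & S&=\langle T,j_0\res X_*,j_1\res X_*\rangle,\\
F_0&=\langle T,j_0\rangle, & S_0&=\langle T,j_0\res X_*\rangle.
\end{align*}
Also let $S_+$ be generated by $\mathcal V=\{T,p_1\res X_*,q_1\res X_*\}$; this relation does not depend on the setting. All five relations are ergodic. None is $\mu$-hyperfinite, as each contains a treeable relation of cost $1+\mu(X_*)/2$. Moreover, $C_\mu(S)=1+\mu(X_*)$ and $C_\mu(F)=\infty$.

A $G$-path is \emph{blocked} at a switch of type $i$ if the two neighbors of that switch along the path are not exchanged by $j_i$. At least one of the two values of $d$ at the switch has this effect. Two points of a $\Delta$-orbit are $F$-related exactly when the path between them is nowhere blocked. They are $F_0$-related exactly when, in addition, all switches on the path have type $0$.

\begin{proposition}\label{list}
Suppose that $Q\subseteq E$ is ergodic and not $\mu$-hyperfinite. Then there is a countable set $\Phi(Q)$ of weak reductions of $Q$ to $E_\Delta$ with the following property. For every setting and $F'\in\{F_0,F\}$, every weak reduction of $Q$ to $F'$ is almost everywhere $F'$-related to a member of $\Phi(Q)$.
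\end{proposition}

\begin{proof}
Inequivalent weak reductions of $Q$ to $E_\Delta$ differ almost everywhere, so projective separability leaves only countably many equivalence classes. By Proposition \ref{core}, each class has a representative $\phi$ with $\phi(x)\in X\cap\core_\phi(x)$ almost everywhere. Let $\Phi(Q)$ consist of these representatives.

Suppose that $\psi$ is a weak reduction of $Q$ to $F'$ in the class of $\phi$. Then $\phi(x)\in\core_\psi(x)$, so $\phi(x)$ is on the path between two points of $\psi([x]_Q)$. The above description of $F'$ gives $\phi(x)\mathrel{F'}\psi(x)$.
\end{proof}

\begin{proposition}\label{setting}
There is a setting for which every weak reduction $\psi$ of $S$ to $F$ satisfies $\psi(x)\in\Delta x$ almost everywhere.
\end{proposition}

\begin{proof}
We first set the switches of type $0$. Consider $\phi\in\Phi(S_+)$ and $V\in\mathcal V$ such that the path from $\phi(x)$ to $\phi(Vx)$ contains a switch of type $0$ for a positive set of $x$. The first such switch is a countable-to-one function of $x$, and we can shrink the set so that a single value blocks it. By Proposition \ref{baire}, we can arrange that for all such $\phi$ and $V$, the path is blocked for a positive set of $x$.

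There is now no weak reduction of $S_+$ to $F_0$. Otherwise, some $\phi\in\Phi(S_+)$ would be one. Almost none of the above paths could then contain a switch, so $\phi$ would be a weak reduction of $S_+$ to the hyperfinite relation $\langle T\rangle$.

The relations $S_0$ and $F_0$ are now fixed. Consider $\phi\in\Phi(S_0)$ and $V\in\mathcal V$ for which the set $Y$ of points $x$ satisfying
\[
\phi(x)\notin\Delta x\quad\text{and}\quad(\phi(x),\phi(Vx))\notin F_0
\]
is positive. We set the remaining switches so that, for all such $\phi$ and $V$, a positive set of $x\in Y$ satisfies
\begin{equation}\label{kill}
(x,Vx)\in S\quad\text{and}\quad(\phi(x),\phi(Vx))\notin F.
\end{equation}
The first condition is automatic if $V=T$, and otherwise follows from a suitable value at $K_1x$. The second is automatic unless $\phi(x)$ and $\phi(Vx)$ are joined by a path containing a switch of positive type. In that case it follows from a suitable value at the first such switch. The two switches are distinct, since $\phi(x)\notin\Delta x$. So Proposition \ref{baire} applies, after shrinking $Y$.

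Let $\psi$ be a weak reduction of $S$ to $F$. It is almost everywhere $F$-related to some $\phi\in\Phi(S_0)$, which is then a homomorphism from $S$ to $F$. If the conclusion fails, then $\phi(x)\notin\Delta x$ almost everywhere, by ergodicity. As \eqref{kill} holds only on a null set, $Y$ is null for every $V\in\mathcal V$. But then $\phi$ is a weak reduction of $S_+$ to $F_0$.
\end{proof}

The last observation of this section upgrades the conclusion to innerness.

\begin{proposition}\label{inner}
Suppose that $Q$ is generated by $T$ and a subrelation $Q_1$ of the orbit relation of $\Delta_1=K_0*K_1*\cdots$, and $\psi$ is a homomorphism from $\langle T\rangle$ to $Q$ with $\psi(x)\in\Delta x$ almost everywhere. Then $\psi$ is inner.
\end{proposition}

\begin{proof}
Write $\psi(x)=w(x)x$. For almost every $x$, recurrence gives $n>0$ with $w(T^nx)=w(x)$. Write $w(x)=uT^k$, where $u$ is trivial or its normal form in $\langle T\rangle*\Delta_1$ ends in $\Delta_1$. Then $\psi(T^nx)=uT^nu^{-1}\psi(x)$, and this word is in normal form. By freeness, a shortest chain of $\langle T\rangle$-steps and $Q_1$-steps from $\psi(x)$ to $\psi(T^nx)$ spells the same word. It therefore passes through $u^{-1}\psi(x)=T^kx$, so $\psi(x)\mathrel Qx$.
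\end{proof}

\section{Equicontinuity}\label{equicontinuity}

We now turn to the torus, with $\mu$ denoting Lebesgue measure. Put $\Lambda=\SL_2(\Z)$ and $\AL=\Z^2\rtimes\Lambda$. Then $\ET$ is the restriction to $[0,1)^2$ of the orbit relation of the affine action of $\AL$ on $\R^2$, which is free off a null set. Given $S\subseteq\ET\res B$ and $\alpha\in\AL$, put $B_\alpha=\{x\in B\mid\alpha x\mathrel Sx\}$.

The action of $\Lambda$ on the real projective line $\PP$ is topologically amenable \cite[\S5.4]{BO}. By integration, so is its action on the space $\Prob(\PP)$ of probability measures. It follows from \cite{CFW} that the orbit relation $E_{\mathbb P}$ of $\Lambda$ on $\T^2\times\Prob(\PP)$ is $\nu$-hyperfinite for every probability measure $\nu$. We combine this fact, which also underlies \cite{Oz,Io1}, with the defect measures of Tartar \cite{Ta} and G\'erard \cite{Ge}.

\begin{proposition}\label{equi}
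Suppose that $S\subseteq\ET\res B$ is $\mu$-nowhere hyperfinite, $\pi_k$ are unitary representations of $\AL$ on separable Hilbert spaces $H_k$, and $f_k\colon\R^2\to H_k$ satisfy $|f_k|\le1_B$. If $|f_k(\alpha x)-\pi_k(\alpha)f_k(x)|\to0$ in measure on every $B_\alpha$, then
\[
\lim_{v\to0}\ \sup_k\|f_k(\cdot+v)-f_k\|_2=0.
\]
\end{proposition}

\begin{proof}
Otherwise, Plancherel's theorem gives $\eta>0$ and $R_k\to\infty$ such that $\int_{|\zeta|>R_k}|\hat f_k|^2\ge\eta$, after passing to a subsequence. Put $\chi_k(\zeta)=\min(1,\log^+|\zeta|/\log R_k)$. For $u\in C(\PP)$, let $M_k(u)$ be the Fourier multiplier with symbol $\chi_k(\zeta)u(\zeta^\perp)$.

A fixed translation changes this symbol uniformly by $o(1)$. So $M_k(u)$ asymptotically commutes in norm with multiplication by any character, and hence by any Schwartz function. As $|f_k|\le1_B$, approximating $1_A$ in $L^2$ by Schwartz functions shows that, for $A\subseteq B$,
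\[
\sigma(A,u):=\lim_k\langle M_k(u)1_Af_k,f_k\rangle=\lim_k\langle M_k(u)1_Af_k,1_Af_k\rangle,
\]
with limits taken along a fixed non-principal ultrafilter. The first expression is additive in $A$. The second lies in $[0,\|u\|_\infty\mu(A)]$ when $u\ge0$. Thus there are measures $\nu_x$ on $\PP$ with $\sigma(A,u)=\int_A\nu_x(u)\,d\mu(x)$. They are non-zero on a positive set, since $\sigma(B,1)\ge\eta$.

Suppose that $A\subseteq B_\alpha$ and $a$ is the linear part of $\alpha$. Then $1_{\alpha A}f_k$ differs from $\pi_k(\alpha)(1_Af_k)\circ\alpha^{-1}$ by $o(1)$ in $L^2$. A fixed linear change of variables alters $\chi_k$ uniformly by $o(1)$, so $\sigma(\alpha A,u)=\sigma(A,u\circ a)$. That is, $\nu_{\alpha x}=a_*\nu_x$ almost everywhere on $B_\alpha$. Hence $x\mapsto(x,\nu_x/\nu_x(\PP))$ is an injective homomorphism from a positive restriction of $S$ to $E_{\mathbb P}$, a contradiction.
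\end{proof}

A uniformly bounded sequence of real functions $f_k$ on $B$ is \emph{asymptotically invariant} if $f_k\circ\alpha-f_k\to0$ in measure on every $B_\alpha$. We call $S$ \emph{strongly ergodic} if for every such sequence there are constants $c_k$ with $f_k-c_k\to0$ in measure. A homomorphism from a strongly ergodic relation to a hyperfinite one maps a conull set into one class (see \cite{JS} or \cite[Theorem A2.2]{HK}). The same is therefore true of homomorphisms to $E_{\mathbb P}$. We can now recover a known consequence of \cite{Oz}.

\begin{proposition}\label{solid}
Suppose that $S\subseteq\ET\res B$ is not $\mu$-hyperfinite. Then $S$ is strongly ergodic on some positive invariant set.
\end{proposition}

\begin{proof}
Pass to a positive invariant set on which $S$ is $\mu$-nowhere hyperfinite. By Proposition \ref{equi} and the Kolmogorov--Riesz theorem, asymptotically invariant sequences are precompact in $L^2$. Their limit points are invariant. In particular, the measure algebra of invariant sets is compact, so it has an atom. On that atom, all such limit points are constant.
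\end{proof}

\section{Random walks}\label{walks}

In this section $B$ is positive, $S\subseteq\ET\res B$ is $\mu$-nowhere hyperfinite, and $\phi$ is a homomorphism from $S$ to $\ET$ with null level sets. Let $\mu_B$ be the normalized restriction of $\mu$ to $B$.

For $x\mathrel Sy$, choose $\alpha(y,x),\beta(y,x)\in\AL$ sending $x$ to $y$ and $\phi(x)$ to $\phi(y)$, respectively. Do so in such a way that both are trivial when $x=y$, and exchanging $x$ and $y$ inverts them. Call this pair the \emph{label} of $(x,y)$, and denote the linear parts by $a(y,x)$ and $b(y,x)$. Given a graph contained in $S$, write $|\partial A|$ for the measure of the set of edges leaving $A$.

\begin{proposition}\label{expander}
After shrinking $B$ and $S$, we can assume that $S$ is generated by a graph $G$ with finitely many labels, for which there exists $\eta>0$ such that $|\partial A|\ge\eta\mu(A)$ whenever $\mu_B(A)\le1/2$.
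\end{proposition}

\begin{proof}
The pairs with labels in a sufficiently large finite symmetric set generate a relation which is not $\mu$-hyperfinite. By Proposition \ref{solid}, we can assume that it is strongly ergodic. So there exists $\eta>0$ with $|\partial A|>\eta\mu(A)$ whenever $1/4\le\mu_B(A)\le3/4$.

We finish with a standard pruning argument. Take $A_0$ maximal, modulo null sets, subject to $\mu_B(A_0)\le1/4$ and $|\partial A_0|\le\eta\mu(A_0)$. The graph induced on $B\setminus A_0$ is as required, since the union of $A_0$ with a counterexample would contradict either maximality or the choice of $\eta$.
\end{proof}

By the coarea formula, the $L^1$-distance from a function to its median is now at most a constant times the integral of its absolute differences over the edges. In particular, $S$ is strongly ergodic.

Let $L$ be the number of labels of $G$. Consider the walk $(x_n)$ which starts with law $\mu_B$, moves to each neighbor with probability $1/(2L)$, and otherwise stays put. It is stationary and reversible. Write $\mathbf P_x$ for its law given $x_0=x$. The letter $m$ will stand for either $a$ or $b$, and
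\[
m_n=m(x_n,x_{n-1})\cdots m(x_1,x_0).
\]
Let $\kappa(\gamma)$ be a most contracted line of $\gamma\in\Lambda$. We measure the distance between real or complex lines by the sine of their angle. For unit vectors $w\in\C^2$,
\begin{equation}\label{angle}
\operatorname{dist}(w,\kappa(\gamma))\le|\gamma w|/\|\gamma\|\le\operatorname{dist}(w,\kappa(\gamma))+\|\gamma\|^{-2}.
\end{equation}
For independent matrices, facts like the following go back to Furstenberg \cite{Fst}.

\begin{proposition}\label{estimates}
The products $m_n$ have the following properties.
\begin{enumerate}
\item Almost surely, $\|m_n\|\to\infty$ and $\kappa(m_n)$ converges to a line $\kappa_m$.
\item There are functions $\varepsilon_\delta$, tending to zero in $L^1(\mu_B)$ as $\delta\to0$, such that for all $x\in B$ and $w\in\C^2$,
\[
\mathbf P_x(\exists n\ |m_nw|<\delta\|m_n\||w|)\le\varepsilon_\delta(x).
\]
\item For almost every $x$, the $\mathbf P_x$-law of $\kappa_m$ is non-atomic.
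\end{enumerate}
\end{proposition}

\begin{proof}
The transitions $(x,\gamma)\mapsto(y,m(y,x)\gamma)$ define a positive self-adjoint Markov operator on $L^2(B\times\Lambda)$. We claim that its norm $r$ is less than one. Otherwise, squaring almost invariant unit vectors yields probability densities on $B\times\Lambda$ which are almost invariant in $L^1$. Their marginals on $B$ tend to $1$ in $L^1(\mu_B)$, by the inequality following Proposition \ref{expander}. Push them to $B\times\PP$ along an orbit map and take a weak$^*$ limit. This gives $\nu_x\in\Prob(\PP)$ with $\nu_y=m(y,x)_*\nu_x$ on almost every edge. Then $x\mapsto(x,\nu_x)$ or $x\mapsto(\phi(x),\nu_x)$ is a homomorphism to $E_{\mathbb P}$ with null level sets, contradicting strong ergodicity.

Applying powers of the operator to $1_{B\times\{1\}}$ shows that the function $q_n(x)=\sup_\gamma\mathbf P_x(m_n=\gamma)$ has integral at most $r^n$. Only $O(R^4)$ elements of $\Lambda$ have norm at most $R$, so $\|m_n\|$ almost surely grows exponentially, by the Borel--Cantelli lemma. By \eqref{angle}, the distance from $\kappa(m_n)$ to $\kappa(m_{n+1})$ is $O(\|m_n\|^{-2})$. This proves (1).

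For (2), by taking a real or imaginary part and doubling $\delta$, we can assume that $w$ is a real unit vector. Let $w'$ be a unit normal, and take $\delta<1/2$. View the hyperbolic plane as the space of positive definite quadratic forms of determinant one. The forms $z_n(v)=|m_nv|^2$ move in steps of length at most some constant $D$.

If $|m_nw|<\delta\|m_n\|$, then $z_n(w)<4\delta^2z_n(w')$. So the walk has crossed the geodesic $\{z\mid z(w)=4\delta^2z(w')\}$, whose distance from $z_0$ is $-\log(2\delta)$. At the time $n$ of the first crossing, $z_n$ is within $D$ of this geodesic and within $Dn$ of $z_0$. As $\Lambda$ is discrete, this leaves at most $Cn$ possibilities for $m_n$, with $C$ independent of $w$ and $\delta$. We can therefore use the bound $\sum_{n\ge-\log(2\delta)/D}Cnq_n(x)$.

Finally, if $\kappa_m=\R w$, then $|m_nw|/\|m_n\|\to0$ by \eqref{angle}. So (3) follows from (2).
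\end{proof}

Fix a unit vector $e\in\R^2$ and an independent uniform random variable $\upsilon\in[0,1)$. For $N\ge1$, put $n=\lfloor N(1+\upsilon)\rfloor$ and
\[
v_N=a_n^{-1}e/|a_n^{-1}e|.
\]
For $w\ne0$, inequality \eqref{angle} shows that
\begin{equation}\label{pullback}
|\gamma^{-1}w|\ge\delta\|\gamma\||w|\implies\operatorname{dist}(\gamma^{-1}w,\kappa(\gamma))\le\delta^{-1}\|\gamma\|^{-2}.
\end{equation}
So reversibility and Proposition \ref{estimates} imply that $\R v_N\to\kappa_a$ in probability. We need a similar estimate for vectors that depend on the endpoint of the walk and on a scale.

\begin{proposition}\label{scale}
Suppose that $K>1$, $\eta>0$, and $s$ is an independent random variable with $\log s$ uniform on $[-\log K,\log K]$. Then there exists $\delta>0$ such that, for all $N$ and all $W\colon B\times(0,\infty)\to\C^2$, the vector $w=W(x_n,s/|a_n^{-1}e|)$ satisfies $|m_n^{-1}w|\ge\delta\|m_n\||w|$ with probability at least $1-\eta$.
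\end{proposition}

\begin{proof}
After reversing time, we must bound the probability that
\begin{equation}\label{bad}
|m_nW(x_0,u)|<\delta\|m_n\||W(x_0,u)|,
\end{equation}
where $u=s/|a_ne|$. Call a time $i$ \emph{escaping} if $|a_{i+j}e|>K^2|a_ie|$ for all $j\ge J$. By stationarity, the Markov property, and Proposition \ref{estimates}, we can choose $J$ so that each time is escaping with probability at least $1-\eta/2$.

For a fixed path and a fixed $u$, at most $J$ escaping times $i$ satisfy $u|a_ie|\in[1/K,K]$. For a fixed $u$, the probability that \eqref{bad} holds at some time is at most $\|\varepsilon_\delta\|_1$. Moreover, $|\log u|\le CN$ whenever $u=s/|a_ne|$, with $C$ depending only on $K$ and the labels. Changing variables from $s$ to $u$, the probability that $n$ is escaping and \eqref{bad} holds is at most
\[
\frac1{2N\log K}\int_{|\log u|\le CN}J\|\varepsilon_\delta\|_1\,\frac{du}u=\frac{CJ\|\varepsilon_\delta\|_1}{\log K}.
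\]
This is less than $\eta/2$ for small $\delta$.
\end{proof}

A \emph{field} assigns a set $W(x,x')$ of at most two complex lines in $\C^2$ to each pair of points of $B$. We put $W(x,x')=\emptyset$ for other pairs. A sequence of fields $W_k$ is \emph{$m$-equivariant} if the directed edges of $G$ have a countable partition, refining the partition by labels, such that $W_k(y,y')=m(y,x)W_k(x,x')$ for all $k$ whenever $(x,y)$ and $(x',y')$ lie in the same cell.

\begin{proposition}\label{direction}
Suppose that $(W_k)$ is $m$-equivariant and $t_k\downarrow0$. If $N_k\to\infty$ slowly enough, then the greatest distance from $\kappa_m$ to a line in
\[
W_k\bigl(x_0+t_kz,\ x_0+t_k(z+sv_{N_k})\bigr),
\]
taken to be zero when this set is empty, tends to zero locally in measure as a function of the walk, $\upsilon$, and $(z,s)\in\R^2\times\R$.
\end{proposition}

\begin{proof}
Replacing $e$ with $-e$ handles negative $s$, so take $K$, $\eta$, $s$, and $\delta$ as in Proposition \ref{scale}. Fix $N$, and let $\omega$ be the sequence of labels of the first $n$ steps. It takes finitely many values and determines $v_N$ and $m_n$.

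Put $x'=x_0+t_ksv_N$. As translation is continuous in $L^1$, the probability that $x'$ can follow the non-trivial steps of $x_0,\dots,x_n$ through the same cells tends to one as $k\to\infty$. When it can,
\[
W_k(x_0,x')=m_n^{-1}W_k\bigl(x_n,\ x_n+t_kse/|a_n^{-1}e|\bigr).
\]
By Proposition \ref{scale} and \eqref{pullback}, all lines in $W_k(x_0,x')$ are then within $\delta^{-1}\|m_n\|^{-2}$ of $\kappa(m_n)$, outside an event of probability $2\eta+o(1)$.

This last property depends only on $(x_0,\omega,s)$. The law of $(x_0+t_kz,\omega)$ tends to that of $(x_0,\omega)$ in total variation, uniformly for bounded $z$. So the same bound holds after both points are translated by $t_kz$. Now let $N\to\infty$, apply Proposition \ref{estimates}(1), and diagonalize over $K$ and $\eta$.
\end{proof}

\section{Affine homomorphisms}\label{affinemaps}

A measurable map of the plane preserving three directions is a homothety followed by a translation. We need a stable form of this classical fact. The notation $f_k(z)=c_k+\rho_k(gz+o(1))$ means that for every $\eta>0$, the set on which $|f_k(z)-c_k-\rho_kgz|>\eta|\rho_k|$ tends to zero locally in measure. The zero vector makes angle zero with every line.

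\begin{proposition}\label{web}
Suppose that $g\in\mathrm{GL}_2(\R)$, $v_k^1,v_k^2,v_k^3$ are unit vectors whose lines converge to distinct lines $\theta^1,\theta^2,\theta^3$, and $f_k\colon\R^2\to\R^2$. If for each $i$ the angle between $f_k(z+sv_k^i)-f_k(z)$ and $g\theta^i$ tends to zero locally in measure in $(z,s)$, then $f_k(z)=c_k+\rho_k(gz+o(1))$ for some $c_k\in\R^2$ and $\rho_k\in\R$.
\end{proposition}

\begin{proof}
By composing with $g^{-1}$ and precomposing with linear maps tending to the identity, we can assume that $g=1$ and $\R v_k^i=\theta^i$. Choose linear forms $\pi_i$ with kernels $\theta^i$ and sum zero, and put $D=\{|\pi_1|,|\pi_2|\le1\}$. Take a closed disc of least radius $r_k\ge0$ containing $f_k(z)$ for at least $99\%$ of $z\in D$. We can assume that its center is $0$.

Call a sequence of sets $A_k$, all contained in one bounded set, \emph{tame} if $\mu(\{z\in A_k\mid|f_k(z)|>Cr_k\})\to0$ for some $C$. Call a sequence of sets $P_k\subseteq\R$ \emph{$i$-tame} if there are $\eta>0$ and a tame sequence $(A_k)$ such that every line $\pi_i=p$ with $p\in P_k$ meets $A_k$ in length at least $\eta$.

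If $(P_k)$ is $i$-tame, $(P_k')$ is $j$-tame, and $i\ne j$, then the sets $\pi_i^{-1}(P_k)\cap\pi_j^{-1}(P_k')$ form a tame sequence. Indeed, by Fubini's theorem, for all of their points $z$ outside a set of measure $o(1)$, there are $z'$ and $z''$ with $|f_k(z')|,|f_k(z'')|\le Cr_k$ such that $f_k(z)-f_k(z')$ and $f_k(z)-f_k(z'')$ make small angles with $\theta^i$ and $\theta^j$. This forces $f_k(z)=O(r_k)$.

The choice of $r_k$ provides $1$-tame and $2$-tame sequences of sets occupying at least $98\%$ of $[-1,1]$. By the previous paragraph, the constant sequence $[-1,1]$ is $3$-tame, and then also $1$-tame and $2$-tame. In the same way, if $[-R,R]$ is $i$-tame for all $i$, then so is $[-3R/2,3R/2]$. Hence every bounded set is tame. Along the indices with $r_k=0$ we can take $\rho_k=0$. Along the others, we can rescale so that $r_k=1$.

Fix $R\ge1$. After changes on sets of vanishing measure, the maps $f_k$ are uniformly bounded on a large disc containing $RD$. The angle hypothesis and averaging along lines give uniformly bounded functions $h_{i,k}$ with $\pi_i\circ f_k-h_{i,k}\circ\pi_i\to0$ in $L^1(RD)$. Summing over $i$, we obtain
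\[
h_{1,k}(p)+h_{2,k}(q)+h_{3,k}(-p-q)\to0\quad\text{in }L^1([-R,R]^2).
\]
Averaging in either variable shows that $h_{1,k}$ and $h_{2,k}$ are within $o(1)$ of uniformly Lipschitz functions. For any subsequential limits $h_1$ and $h_2$, the sum $h_1(p)+h_2(q)$ depends only on $p+q$. So they are affine with a common slope.

Thus $(f_k)$ is precompact for local convergence in measure, and its limit points have the form $c+\rho z$. Minimality of $r_k$ excludes $\rho=0$, so $\rho$ is bounded away from zero on the compact set of limit points. Let $c_k+\rho_kz$ be a limit point nearest to $f_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
By exhaustion, it suffices to show that if $B$ is positive, then $\phi$ is affine on some positive set. Suppose not. Then its level sets are null, and we can adopt the setting of \S\ref{walks}.

Put $t_k=1/k$. Call a sequence of maps $\psi_k\colon B\to\R^2$, extended by zero, \emph{compatible} if the directed edges have a countable partition on whose cells all of the functions $\psi_k(y)-b(y,x)\psi_k(x)$ are constant. The constant sequence $\phi$ is compatible.

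\begin{lemma}\label{blowup}
There is a map $g\colon B\to\mathrm{GL}_2(\R)$ with $|\det g|=1$ such that
\begin{equation}\label{conjugate}
b(y,x)=g(y)a(y,x)g(x)^{-1}
\end{equation}
on almost every edge. Moreover, every compatible sequence has a subsequence for which there are $c_k\colon B\to\R^2$ and Borel $\rho_k\colon B\to\R$ with
\begin{gather}
\psi_k(x+t_kz)=c_k(x)+\rho_k(x)(g(x)z+o(1)),\label{expansion}\\
\rho_k(y)-\rho_k(x)=o(|\rho_k(x)|+|\rho_k(y)|)\label{ratio}
\end{gather}
for almost every $x$ and almost every edge $(x,y)$.
\end{lemma}

\begin{proof}
Run three walks from the same random point $x$, conditionally independently. By Proposition \ref{estimates}(3), the three lines $\kappa_a$ are almost surely distinct, as are the three lines $\kappa_b$. Up to sign, there is a unique matrix $\hat g$ with $|\det\hat g|=1$ taking the first triple to the second.

Given a compatible sequence, let $W_k(x,x')$ consist of the line spanned by $\psi_k(x')-\psi_k(x)$, or be empty if this vector vanishes. These fields are $b$-equivariant. By Proposition \ref{direction}, along a subsequence the hypotheses of Proposition \ref{web} almost surely hold for $z\mapsto\psi_k(x+t_kz)$. So \eqref{expansion} holds with $\hat g$ in place of $g(x)$.

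For the sequence $\phi$, the numbers $\rho_k$ are eventually non-zero, as level sets are null. The left side of \eqref{expansion} then determines $\hat g$ up to sign. Hence $\hat g=\pm g(x)$ almost surely, for some Borel map $g$. For any compatible sequence, we can now make $\rho_k(x)$ Borel by taking it to be the least median of
\[
\bigl\langle g(x)^{-1}(\psi_k(x+t_kz)-\psi_k(x+t_kz')),\,z-z'\bigr\rangle/|z-z'|^2
\]
over $z,z'\in[0,1]^2$.

For almost every edge $(x,y)$, the point $x$ is a density point of the initial vertices of the edges with the same cell and label. Comparing the expansions at $x$ and $y$ gives
\begin{equation}\label{compare}
\rho_k(y)g(y)a(y,x)-\rho_k(x)b(y,x)g(x)=o(|\rho_k(x)|+|\rho_k(y)|).
\end{equation}
For the sequence $\phi$, this proves \eqref{conjugate} up to the eventual sign of $\rho_k(x)\rho_k(y)$. In particular, $x\mapsto(\sgn\rho_k(x))_k$ is a homomorphism to the hyperfinite relation of being eventually equal or eventually opposite. By strong ergodicity, almost every value is eventually $\pm1$ times a fixed sequence. Multiplying $g(x)$ by this sign yields \eqref{conjugate}. Then \eqref{compare} yields \eqref{ratio} for every compatible sequence.
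\end{proof}

We discard an invariant null set so that \eqref{conjugate} holds on every edge.

\begin{lemma}\label{countable}
The map $g$ takes countably many values on a conull set.
\end{lemma}

\begin{proof}
Put $h(x,x')=g(x)^{-1}g(x')$. If $(x,y)$ and $(x',y')$ have the same label, then $h(y,y')$ is the conjugate of $h(x,x')$ by $a(y,x)$. So the complex eigenlines of $h(x,x')$ form an $a$-equivariant field, if we assign the empty set to scalar matrices.

Apply Proposition \ref{direction} to three walks as before, and pass to a subsequence. We obtain a density point $x$ of $B$ at which $g$ is approximately continuous, and unit vectors $v_k^i$ whose lines tend to distinct lines $\theta^i$, such that the eigenlines of the non-scalar matrices among
\[
h_k^i(z,s)=h\bigl(x+t_kz,\ x+t_k(z+sv_k^i)\bigr)
\]
tend to $\theta^i$ locally in measure. Approximate continuity gives $h_k^i\to1$ locally in measure.

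The triangles with sides parallel to $v_k^1,v_k^2,v_k^3$ can be parametrized by the pair $(z,s)$ describing any one side. The changes of parameter and their inverses are uniformly bounded linear maps. The three values of $h$ around such a triangle have product $1$. So, locally in measure, their logarithms $Z_i$ are traceless and satisfy
\[
Z_1+Z_2+Z_3=o(\max_i\|Z_i\|).
\]

The eigenlines of a non-zero traceless matrix $Z$ are the zeros of the quadratic form $\det(w,Zw)$. Hence, when $Z_i\ne0$, its direction approaches the line of nilpotent matrices with kernel $\theta^i$. These three lines are linearly independent, as they correspond to the squares of three pairwise independent linear forms. It follows that $Z_1=Z_2=Z_3=0$ outside a set of triangles tending to zero locally in measure.

Thus $h_k^1=h_k^2=1$ outside such sets. By Fubini's theorem, $g$ is constant on a positive set. Ergodicity and \eqref{conjugate} complete the proof.
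\end{proof}

Put $\ell(x)=g(x)x$. By \eqref{conjugate}, the vector $\ell(y)-b(y,x)\ell(x)$ equals $g(y)(y-a(y,x)x)$, so it depends only on the label and $g(y)$. Lemma \ref{countable} therefore shows that $(\phi-r_k\ell)$ is compatible for all real numbers $r_k$. Let $M_k(r)$ be the least median of
\[
|(\phi-r\ell)(x+t_kz)-(\phi-r\ell)(x+t_kz')|
\]
over $x\in B$ and $z,z'\in[0,1]^2$. This is lower semicontinuous in $r$.

With probability tending to one, both arguments lie in $B$ and have $g$-value $g(x)$. So for large $k$, the function $M_k$ tends to infinity with $|r|$ and attains its minimum at some $r_k$. The minimum is positive, as otherwise $\phi-r_k\ell$ would be constant on a positive set, making $\phi$ affine on a positive set.

Apply Lemma \ref{blowup} to $\psi_k=\phi-r_k\ell$, and let $\bar\rho_k$ be a median of $\rho_k$. By \eqref{ratio}, the functions $\sgn\rho_k$ are asymptotically invariant. If $\bar\rho_k=0$ along a subsequence, strong ergodicity would give $\mu_B(\{\rho_k=0\})\to1$ along it, and \eqref{expansion} would give $M_k(r_k)=0$. So $\bar\rho_k\ne0$ eventually.

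The truncations of $\rho_k/\bar\rho_k$ to $[0,2]$ are asymptotically invariant with median $1$, so they tend to $1$ in measure. Consequently,
\[
\frac{\psi_k(x+t_kz)-\psi_k(x+t_kz')}{\bar\rho_k}\to g(x)(z-z')
\]
in measure. It follows that $M_k(r_k)/|\bar\rho_k|$ is bounded away from zero, whereas $M_k(r_k+\bar\rho_k/t_k)/|\bar\rho_k|\to0$. This contradicts the choice of $r_k$.
\end{proof}

\section{Antichains}\label{antichains}

We first complete the argument for general projectively separable relations.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ and $F$ be given by the setting from Proposition \ref{setting}. That proposition and Proposition \ref{inner} yield (1).

Let $Q$ and $R$ be as in (2). A weak reduction of $R$ to $Q$ is a weak reduction of $S$ to $F$, so its graph lies in $F$ almost everywhere. Proposition \ref{cohopf} then shows that $Q$ and $R$ agree on a conull set. The graph of a reduction of $Q$ to $R$ also lies in $F$ almost everywhere, so its image is positive. A right inverse on this image extends to a reduction of $R$ to $Q$, which returns us to the first case.

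For (3), note that $j_0$ and $j_1$ generate a free action of the infinite dihedral group. Its orbit relation is hyperfinite, and so is generated by an aperiodic automorphism $U$. Let $U_A$ agree with $U^2$ on $\bigcup_{n\notin A}X_n$ and with $U$ elsewhere. Let the free generators of $\Gamma$ act as the appropriate initial segment of
\[
T,\quad U_A,\quad j_2j_3,\quad j_4j_5,\quad\dots.
\]
These are aperiodic and move points within the orbits of distinct free factors, so the action is free on all of $X$. The family is Borel, $E_A$ increases with $A$, and $S\subseteq E_A\subseteq F$.

By Propositions \ref{setting} and \ref{inner}, every weak reduction of $E_A$ to $E_B$ is inner. The existence of one therefore implies that $E_A\subseteq E_B$ on a conull set, with equality if it is a reduction. It remains to observe that if $n\in A\setminus B$, then $(x,Ux)\in E_A\setminus E_B$ for every $x\in X_n$.
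\end{proof}

For the torus, the following finiteness result takes the place of innerness.

\begin{proposition}\label{finite}
Suppose that $R\subseteq\ET$ is ergodic and not $\mu$-hyperfinite, and $(\phi_k)_{k\in\N}$ are homomorphisms from $R$ to $\ET$, each made of countably many affine pieces with $0<|{\det}|\le1$. Then two of them are equivalent.
\end{proposition}

\begin{proof}
Let $\tau_{k,x}$ be the affine map used by $\phi_k$ at $x$. Distinct affine maps agree only on null sets, so $\tau_{k,\alpha x}\,\alpha\in\AL\tau_{k,x}$ almost everywhere on $B_\alpha=\{x\mid\alpha x\mathrel Rx\}$. The cosets $c_k(x)=\tau_{k,x}^{-1}\AL$ therefore satisfy $c_k(\alpha x)=\alpha c_k(x)$ there. They lie in a countable $\AL$-set $Y$, so Proposition \ref{equi} applies to the maps $f_k(x)=\delta_{c_k(x)}\in\ell^2(Y)$.

Let $A_k$ be a level set of $c_k$ of greatest measure. There exists $\eta>0$ with $\langle f_k(\cdot+v),f_k\rangle\ge1/2$ for all $k$ and all $|v|\le\eta$. Integrating over $v$ gives $\mu(A_k)\ge\pi\eta^2/2$. The functions $1_{A_k}$ are precompact in $L^2$, by the Kolmogorov--Riesz theorem. After passing to a rapidly convergent subsequence, we can assume that the sets $A_k$ contain a common positive set $A$.

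For $x\in A$, the set $\tau_{k,x}^{-1}\Z^2$ is a translate of a lattice of covolume at least one. It is independent of $x$ and determines $c_k(x)$ up to two possibilities. Let $H\le\AL$ be the common stabilizer of these sets. It suffices to show that $H$ preserves only finitely many translated lattices $u+L$ of covolume at least one. For then $c_k=c_l$ on $A$ for some $k\ne l$, so $\phi_k$ and $\phi_l$ are equivalent.

The orbit relation of $H$ contains $R\res A$ off a null set, so $H$ is not amenable. It also has no fixed point $p$, since otherwise $x\mapsto(x,\delta_{\R(x-p)})$ would be an injective homomorphism from $R\res A$ to $E_{\mathbb P}$. The linear parts of its elements form a non-solvable group $H_0$, which spans $M_2(\C)$ by Burnside's theorem. So the integral span of $H_0$ contains $qM_2(\Z)$ for some $q\ge1$.

Suppose that $H$ preserves $u+L$. The $M_2(\Z)$-module generated by $L$ lies between $L$ and $L/q$, and so equals $t\Z^2$ for some $t>0$. Thus $qt\Z^2\subseteq L\subseteq t\Z^2$, and the bound on the covolume gives $t\ge1/q$.

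Fix $h\in H$ whose linear part $a$ has $d=2-\operatorname{tr}a\ne0$. There is such an element, as otherwise $\operatorname{tr}(a(a'-1))=0$ for all $a,a'\in H_0$, making $H_0$ trivial. Let $p$ be the unique fixed point of $h$. Then $(a-1)(u-p)=hu-u\in L$, and applying $a^{-1}-1$ gives $d(u-p)\in L$. Some conjugate of $h$ in $H$ has a fixed point $p'\ne p$, and likewise $d(u-p')\in L$. Hence $d(p-p')\in t\Z^2$. This leaves finitely many possibilities for $t$, then for $L$, and finally for $u+L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
Neither relation is $\mu$-hyperfinite, as both have cost greater than one. Suppose that one reduces to the other. By Theorem \ref{affine}, the reduction is affine on a positive set, and the affine map is invertible because reductions are countable-to-one. In either case, we obtain an invertible affine map $\tau$ and a positive set $A$ such that $\tau$ is an isomorphism of $R\res A$ with $Q\res\tau(A)$. By the restriction formula,
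\[
|\det\tau|=\frac{C_\mu(Q)-1}{C_\mu(R)-1}\le1.
\]

Precomposing $\tau$ with a retraction onto $A$ whose graph lies in $R$ gives a homomorphism $\phi$ from $R$ to $Q$. Proposition \ref{finite} applies to its iterates, so there are $k\ge0$ and $m\ge1$ with $\phi^{k+m}(x)\mathrel{\ET}\phi^k(x)$ almost everywhere. As $\phi^k$ sends positive sets to positive sets, the $R$-invariant set $\{y\mid\phi^m(y)\mathrel{\ET}y\}$ is conull. Since $\ET$ is treeable \cite{CM1}, Proposition \ref{cohopf} applies to $\phi^m$, and shows that $Q$ and $R$ agree on a conull set.
\end{proof}

\begin{remark}\label{sharp}
Each inequality in Theorem \ref{nested} is needed. Take $\gamma,\delta\in\SL_2(\Z)$ which freely generate a free group, with $\gamma$ hyperbolic.
\begin{enumerate}
\item The relations generated by $\gamma^2$ and $\gamma$ are distinct, nested, ergodic, and of cost one. They are orbit equivalent by Dye's theorem.
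\item The groups $\langle\delta^n\gamma\delta^{-n}\mid n\ge1\rangle$ and $\langle\delta^n\gamma\delta^{-n}\mid n\ge0\rangle$ generate distinct nested ergodic relations of infinite cost, which are conjugate by $\delta$.
\item Let $R$ be generated by $\gamma$ and $\delta$, so that $C_\mu(R)=2$. Doubling carries $R\res[0,1/2)^2$ isomorphically onto an ergodic subrelation of $R$ of cost $5$, which is therefore comparable with $R$.
\end{enumerate}
\end{remark}

\begin{remark}
Theorem \ref{nested} does not extend verbatim to all projectively separable relations, so Theorem \ref{main}(2) requires some restriction. To see this, take $Q\subsetneq R$ as in Theorem \ref{nested}, and consider three disjoint copies of $\ET$ with the measure on the first. Then $Q\sqcup Q\sqcup R$ and $R\sqcup Q\sqcup R$ are nested and $\mu$-reducible to one another. This example relies on null sets. We do not know whether a projectively separable relation can contain two distinct nested ergodic free actions of the same finitely generated non-abelian free group which are orbit equivalent.
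\end{remark}

\end{document}
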